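\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\BT}{\mathsf{BT}_2}

\title{A Short Proof of the Size Lower Bound for\\ Bitwise Independent Thrifty Branching Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Komarath and Sarma gave a lower bound of $\frac12k^{h/2}$ states for bitwise independent nondeterministic thrifty branching programs solving the Tree Evaluation Problem $\BT(h,k)$. The known proofs turn a computation into a fractional black-white pebbling and then quote a difficult pebbling theorem. We replace both stages by one cut-and-paste lemma and a short induction, and quote nothing. The proof gives $K^{h/2+1}$ states, where $K$ is the largest power of two not exceeding $k$.

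This implies the stated bound whenever $k$ is a power of two or $k\ge2^{h/2}$. For the remaining parameters the original argument has a gap, and we show separately that the stated bound can fail there.
\end{abstract}

\section{Introduction}

One approach to separating $\mathsf{L}$ and $\mathsf{NL}$ from $\mathsf{P}$ is to fix a problem and prove lower bounds in progressively stronger models. Cook et al.~\cite{CMWBS} proposed the tree evaluation problem for this purpose, together with the model of thrifty branching programs. Cook and Mertz~\cite{CM} have since found a very space-efficient algorithm for the problem, but it is not thrifty.

\medskip\noindent{\bf Tree Evaluation Problem:}
The leaves of a binary tree of height $h$ carry values in $[k]$, each internal node carries the table of a function of its children's values, and we ask whether the root evaluates to $1$. A thrifty program reads a table only at the true values of the children. Cook et al.\ used fractional black-white pebbling to build nondeterministic thrifty programs with $O(k^{h/2+1})$ states for fixed $h$, and asked whether these are optimal.

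Komarath and Sarma~\cite{KS} proved a lower bound under a further restriction, bitwise independence. Their proof has two stages. The first selects critical states on an accepting path, builds a legal fractional pebbling on them, and shows that neither its black nor its white values overestimate what the states know. Liu~\cite{Liu} simplified this stage. The second stage quotes Vanderzwet's theorem~\cite{Van} that such a pebbling needs $h/2+1$ pebbles, and much of the difficulty lies there. Even the earlier bound of $h/2-1$ in~\cite{CMWBS} needs a reduction to a theorem of Klawe~\cite{Kla}.

\medskip\noindent{\bf Our Results:}
Throughout, $K=2^\ell$ is the largest power of two with $K\le k$. We give a self-contained proof of the following.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $h,k\ge2$. Every bitwise independent nondeterministic thrifty branching program solving $\BT(h,k)$ has at least $K^{h/2+1}$ states. In particular, it has at least $\frac12k^{h/2}$ states if $k$ is a power of two or $k\ge2^{h/2}$.
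\end{theorem}

The proof uses no critical states, pebble colours or pebbling moves. It rests on one inequality: if a stretch of an accepting path queries the parent of a node but not the node itself, then the two ends of the stretch together fix every bit of that node. An induction then gains half a pebble per level. As a by-product we get a short proof of Vanderzwet's theorem for binary trees.

Cutting and pasting paths is standard, and is used in~\cite{KS,Liu}. The final count is the one in~\cite{KS}, which follows Jukna and \v{Z}\'ak~\cite{JZ}. The idea of trading pebbles used before a query against pebbles used after it is Vanderzwet's. What is new is a symmetric, colour-free form of this trade-off (Definition~\ref{def:reach}), which reduces the inductive step to two short lemmas.

The bound $\frac12k^{h/2}$ is stated in~\cite{KS} for all $k$. When $k$ is not a power of two, the proof there obtains $K^{h/2}$ and concludes that this exceeds $\frac12k^{h/2}$. However, $K>k/2$ gives only $(k/2)^{h/2}$. Theorem~\ref{thm:main} improves on $K^{h/2}$ for every $k$, and closes the gap for $k\ge2^{h/2}$. It does not give $\frac12k^{h/2}$ for all the remaining parameters, because that statement is false.

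\begin{theorem}\label{thm:counter}
Let $\ell$ be even and sufficiently large, $k=2^{\ell+1}-1$ and $h=\ell^2$. Some bitwise independent nondeterministic thrifty branching program solves $\BT(h,k)$ with fewer than $\frac12k^{h/2}$ states.
\end{theorem}

Section~\ref{sec:prelim} gives the definitions, and Section~\ref{sec:lower} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:upper} proves Theorem~\ref{thm:counter} and is not needed for the lower bound.

\section{Preliminaries}\label{sec:prelim}

Write $[k]=\{0,\dots,k-1\}$. The complete binary tree with $h$ levels has root $1$, and the children of $v$ are $2v$ and $2v+1$. Leaves have height $1$. There are $N=2^h-2$ non-root nodes.

\begin{definition}[Tree Evaluation \cite{CMWBS}]
An instance of $\BT(h,k)$ gives a value $x_v\in[k]$ for each leaf and a table $f_v:[k]^2\to[k]$ for each internal node, where $f_1$ takes values in $\{0,1\}$. An internal node has the value $x_v=f_v(x_{2v},x_{2v+1})$. The instance is a \emph{yes-instance} if $x_1=1$. Its \emph{value vector} is $x=(x_2,\dots,x_{N+1})$.
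\end{definition}

Every vector in $[k]^N$ is the value vector of a yes-instance.

\begin{definition}[Nondeterministic Thrifty Branching Program, NTBP \cite{CMWBS}]
A branching program is a directed multigraph of \emph{states}, with a start state and an accepting sink. Each state other than the sink queries a leaf or one table entry, and its outgoing edges are labelled with answers. An instance can follow the edges labelled with its own answers. The program solves $\BT(h,k)$ if exactly the yes-instances can follow a path from the start to the sink. It is \emph{thrifty} if, on every such \emph{accepting path} of every instance, each query to a table $f_v$ is made at $(x_{2v},x_{2v+1})$.
\end{definition}

For a state $s$, let $F_s$ be the set of value vectors of instances that can reach $s$. Let $A_s$ be the set of value vectors of instances that have an accepting path through $s$.

\begin{definition}[Bitwise Independent NTBP, BINTBP \cite{KS}]
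Suppose $k=2^\ell$. An NTBP is \emph{bitwise independent} if $[k]$ can be identified with $\{0,1\}^\ell$ so that every $F_s$ and every $A_s$ is the product of its projections to single bits. Equivalently, each of these sets is empty or is a \emph{subcube}: some of the $N\ell$ bits are fixed and the others are free.

For general $k$, the condition is imposed on the sub-program obtained by restricting to instances with all values below $K$. This sub-program is an NTBP for $\BT(h,K)$ with no more states than the original.
\end{definition}

\section{Lower Bound for BINTBP}\label{sec:lower}

By passing to the sub-program, we may assume that $k=K$. We use only the condition on the sets $A_s$.

Fix a yes-instance with value vector $x$, and an accepting path $s_0,\dots,s_T$ for it. We say that the query of $s_u$ takes place at time $u+\frac12$. Thus states have integer times and queries have half-integer times.

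\begin{definition}[Pebble Values]
For a non-root node $c$, let $p_c(u)$ be the fraction of the $\ell$ bits of $c$ that are fixed in the subcube $A_{s_u}$. The \emph{load} below a node $v$ is $L_v(u)=\sum_c p_c(u)$, summed over the proper descendants $c$ of $v$.
\end{definition}

We have $|A_{s_u}|=K^{N-L_1(u)}$, so our aim is to find a time at which $L_1$ is large. The next lemma contains everything we need to know about the program.

\begin{lemma}\label{lem:rules}
Let $c$ be a non-root node with parent $v$.
\begin{enumerate}
\item[(i)] The root is queried, and $p_c(0)=p_c(T)=0$.
\item[(ii)] If $s_u$ queries $v$, then $p_c(u)=1$.
\item[(iii)] If $v$ is queried between the integer times $a<b$ and $c$ is not, then $p_c(a)+p_c(b)\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the root were not queried, the path would still accept after we set $f_1\equiv0$. The sets $A_{s_0}$ and $A_{s_T}$ contain every vector. This proves (i), and (ii) is immediate from thriftiness.

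Suppose that (iii) fails. Then some bit of $c$ is free in both $A_{s_a}$ and $A_{s_b}$. Flipping this bit of $x$ gives a vector $y$ that lies in both sets. Hence there are a path from the start to $s_a$ and a path from $s_b$ to the sink, each of which is part of an accepting path of an instance with value vector $y$. By thriftiness, these paths read only the leaves and the entries selected by $y$, so \emph{every} yes-instance with value vector $y$ can follow them.

Join the two paths by the segment $s_a,\dots,s_b$. This segment does not query $c$. So its queries and answers are also those prescribed by $y$, except for its queries to $f_v(x_{2v},x_{2v+1})$. That entry is not selected by $y$, so there is a yes-instance with value vector $y$ in which the entry equals $x_v$. This instance follows the joined path to the sink and reads that entry on the way, contradicting thriftiness.
\end{proof}

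We now define the quantity on which we induct. A \emph{profile} is a function $W:\{0,\dots,T\}\to\mathbb{R}_{\ge0}$ with $W(0)=W(T)=0$. The functions $p_c$ and $L_v$ are profiles.

\begin{definition}[Reach]\label{def:reach}
Let $W$ be a profile, $t$ the time of a query, and $m\ge0$. The \emph{left walk} from $t$ reads $W(t-\frac12),W(t-\frac32),\dots,W(0)$. The \emph{right walk} reads $W(t+\frac12),\dots,W(T)$. A walk \emph{wins at level} $\beta>0$ if it meets a value that is at least $m+\beta$ before it meets any value below $\beta$. Its \emph{reach} is the highest level at which it wins, or $0$ if there is none. We write $\rho_m(W,t)$ for the sum of the reaches of the two walks.
\end{definition}

A walk that wins at one level wins at every lower positive level. So $\rho_m(W,t)<1$ if and only if there are $\beta,\omega>0$ with $\beta+\omega=1$ such that the left walk fails at level $\beta$ and the right walk fails at level $\omega$. Since both walks end at the value $0$, these two failures say exactly that, for some integers $a<t<b$,
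\begin{equation}\label{eq:window}
W(a)<\beta,\qquad W<m+\beta\text{ on }[a,t),\qquad
W(b)<\omega,\qquad W<m+\omega\text{ on }(t,b].
\end{equation}

The first of the two lemmas below combines sibling subtrees. The second passes from the queries of a node to a query of its parent.

\begin{lemma}\label{lem:sum}
For profiles $W$ and $W'$,
\[\rho_{m+1/2}(W+W',t)\ge\rho_m(W,t)+\rho_m(W',t)-1.\]
\end{lemma}

\begin{proof}
Fix a direction, and let $\beta$ and $\beta'$ be the reaches of $W$ and $W'$ in that direction. Then $W+W'$ has reach at least $\beta+\beta'$. This is clear if $\beta$ or $\beta'$ is zero. Otherwise, walk until the first of the two profiles wins. The sum is at least $\beta+\beta'$ all the way, and at least $m+\beta+\beta'$ at the end. Finally, replacing $m$ by $m+\frac12$ lowers a reach by at most $\frac12$. Add the two directions.
\end{proof}

\begin{lemma}\label{lem:up}
Let $c$ be a non-root node with $\rho_m(L_c,t')\ge1$ at every time $t'$ at which $c$ is queried. Then $\rho_m(L_c+p_c,t)\ge1$ at every time $t$ at which its parent is queried.
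\end{lemma}

\begin{proof}
Suppose instead that $W=L_c+p_c$ satisfies \eqref{eq:window}. We use only Lemma~\ref{lem:rules}(iii), which is symmetric under reversing time, so we may assume that $\beta\ge\omega$. Then $W<m+\beta$ on all of $[a,b]$. Since $p_c(a)+p_c(b)<1$, the node $c$ is queried between $a$ and $b$. Let $t'$ be the last time at which this happens.

We claim that \eqref{eq:window} holds with $L_c$ and $t'$ in place of $W$ and $t$, which contradicts the hypothesis. As $L_c\le W$, we need only check that $L_c(u)<m+\omega$ when $t'<u<t$. For such $u$, the parent is queried between $u$ and $b$ and $c$ is not. Hence $p_c(u)\ge1-p_c(b)>\beta$, and so $L_c(u)=W(u)-p_c(u)<m$.
\end{proof}

\begin{lemma}\label{lem:ind}
If a node $v$ of height $j\ge2$ is queried at time $t$, then $\rho_{j/2}(L_v,t)\ge1$.
\end{lemma}

\begin{proof}
For $j=2$, Lemma~\ref{lem:rules}(ii) gives $L_v(t-\frac12)=2$, so the left walk wins at level $1$. For $j>2$, induction and Lemma~\ref{lem:up} give $\rho_{(j-1)/2}(L_c+p_c,t)\ge1$ for both children $c$. These two profiles add up to $L_v$, so Lemma~\ref{lem:sum} applies.
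\end{proof}

At a query of the root, one of the two walks therefore has reach at least $\frac12$, so $L_1(u)\ge(h+1)/2$ for some $u$. This already exceeds the exponent $h/2$ of~\cite{KS}. To gain the last half pebble, we start the same induction one level higher.

\begin{lemma}\label{lem:sharp}
If a node $v$ of height $j\ge3$ is queried at time $t$, then $\rho_{(j+1)/2}(L_v,t)\ge1$.
\end{lemma}

\begin{proof}
The inductive step is unchanged, so let $j=3$, and suppose that $W=L_v$ satisfies \eqref{eq:window} with $m=2$. Call $u$ \emph{special} if $s_u$ queries a child of $v$. For special $u$, Lemma~\ref{lem:rules}(ii) gives $L_v(u)\ge2+p_{2v}(u)+p_{2v+1}(u)$.

Let $b'$ be the first special time in $(t,b]$, or $b$ if there is none. In either case, \eqref{eq:window} gives $p_c(b')<\omega$ for both children $c$. Since also $p_c(a)<\beta$, Lemma~\ref{lem:rules}(iii) shows that there is a special time in $[a,t)$. Let $a'$ be the last one, and let $c$ be the child that $s_{a'}$ does not query. Then $c$ is not queried between $a'$ and $b'$. So $p_c(a')>\beta$ and $L_v(a')>2+\beta$, contradicting \eqref{eq:window}.
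\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There is a time $u$ with $L_1(u)\ge h/2+1$. This follows from Lemma~\ref{lem:rules}(ii) if $h=2$, and from Lemma~\ref{lem:sharp} at a query of the root if $h\ge3$. Since $x$ was arbitrary, each of the $K^N$ value vectors lies in some set $A_s$ of size at most $K^{N-h/2-1}$. Hence there are at least $K^{h/2+1}$ states.

For general $k$ we have $K>k/2$, so $K^{h/2+1}>\frac12k^{h/2}\cdot k/2^{h/2}$. This gives the assertion for $k\ge2^{h/2}$.
\end{proof}

\begin{remark}
In a fractional black-white pebbling, let $p_c$ be the total pebble value of $c$. Say that a move queries $v$ if it raises the black value or lowers the white value of $v$. Then (i) and (ii) of Lemma~\ref{lem:rules} are rules of the game. Part (iii) holds because the black value of $c$ at the parent's query was already present at time $a$, and its white value is still present at time $b$. So the argument above also proves Vanderzwet's bound of $h/2+1$ pebbles.
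\end{remark}

\section{Upper Bounds When $k$ Is Not a Power of Two}\label{sec:upper}

Bitwise independence says nothing about instances with a node value of $K$ or more. To prove Theorem~\ref{thm:counter}, we handle those instances with one program and the remaining instances with another. We describe programs as algorithms. A state is the content of the memory at a query, and guesses and checks are absorbed into the edges.

The first program combines the reuse of full registers~\cite{BC,BCKLS,CM} with the fact behind Behrend's construction~\cite{Beh}: a sphere contains no three-term arithmetic progression.

\begin{lemma}\label{lem:cat}
$\BT(h,k)$ is solved by an NTBP with $k^{O(1)}(h\log k)^{O(h)}$ states.
\end{lemma}

\begin{proof}
Let $n=\lceil\log_hk\rceil$, and write $\bar y\in[h]^n$ for the base-$h$ digits of $y\in[k]$. We keep three registers in $\mathbb{Z}^n$, initially zero. The procedure $\textsc{Add}(v,R)$ is to add $\bar x_v$ to the register $R$ and leave the other two unchanged. For a leaf this takes one query. For an internal node, call the other registers $P$ and $Q$, and put $\sigma=\|P\|^2+\|Q\|^2$, using the Euclidean norm.
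\begin{enumerate}
\item Save the current value of $\sigma$. Run $\textsc{Add}(2v,P)$ and $\textsc{Add}(2v+1,Q)$.
\item Guess $y,z\in[k]$. Subtract $(\bar y,\bar z)$ from $(P,Q)$, check that $\sigma$ has the saved value, and subtract $(\bar y,\bar z)$ again.
\item Query $f_v(y,z)$ and add the digits of the answer to $R$. At the root, check instead that the answer is $1$. Forget $y$ and $z$.
\item Run $\textsc{Add}(2v,P)$ and $\textsc{Add}(2v+1,Q)$ again, and check that $\sigma$ has the saved value.
\end{enumerate}
We show by induction that every completed call is thrifty and has the intended effect. Let $w$ be the initial content of $(P,Q)$, and let $d=(\bar x_{2v}-\bar y,\ \bar x_{2v+1}-\bar z)$. The checks say that $\|w\|=\|w+d\|=\|w+2d\|$. Since
\[\|w\|^2-2\|w+d\|^2+\|w+2d\|^2=2\|d\|^2,\]
they pass exactly when $d=0$. In that case the query is thrifty and $P,Q$ are restored.

The program is one call at the root. With correct guesses, each of the at most $h$ active calls shifts each coordinate by less than $h$. So we may abort whenever a coordinate exceeds $h^2$ in absolute value. The registers then have at most $(2h^2+1)^{3n}\le(hk)^{12}$ possible contents. The rest of the memory consists of $y$ and $z$ and, for each active call, a program counter and an integer at most $2nh^4$.
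\end{proof}

The second program implements a pebbling with half pebbles, as in~\cite{CMWBS}. It is arranged so that few of its steps come close to the peak.

\begin{lemma}\label{lem:half}
Let $K=2^\ell$ with $\ell\ge10$ even. Then $\BT(h,K)$ is solved by an NTBP with $O(hK^3(16K/9)^{h/2})$ states in which every nonempty $A_s$ is a subcube.
\end{lemma}

\begin{proof}
The procedure $\textsc{Eval}(v,\alpha,\gamma)$ queries $v$ exactly once. The parameters record that its callers hold $\alpha\ell$ bits before that query and $\gamma\ell$ bits afterwards. We always have $|\alpha-\gamma|\in\{0,\frac12,1\}$. A leaf is simply queried. For an internal node, let $\beta$ be $1$, $\frac12$ or $0$ according as $\alpha<\gamma$, $\alpha=\gamma$ or $\alpha>\gamma$, and let $\omega=1-\beta$.
\begin{enumerate}
\item If $\beta>0$, run $\textsc{Eval}(2v+1,\alpha,\alpha+\beta)$, keeping the first $\beta\ell$ bits of the answer for $2v+1$.
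\item Run $\textsc{Eval}(2v,\alpha+\beta,\gamma+\omega)$. Immediately after its query of $2v$, guess the other $\omega\ell$ bits of $x_{2v+1}$ and query $f_v$ at the resulting arguments. Of these arguments, keep only the guessed bits. Then resume the call.
\item If $\omega>0$, run $\textsc{Eval}(2v+1,\gamma+\omega,\gamma)$. When it queries $2v+1$, check the guessed bits and drop them.
\end{enumerate}
The program is $\textsc{Eval}(1,0,0)$, with a check that the root's answer is $1$. By induction, every completed call is thrifty. The sequence of queried nodes is fixed, and a state is a position in this sequence together with the stored bits. Hence $A_s$ consists exactly of the vectors that agree with those bits.

The queries come in runs of length at most $h$, each a leaf followed by successive ancestors. Suppose a run starts with the leaf call $\textsc{Eval}(\cdot,\alpha^*,\gamma^*)$. At the leaf, the memory holds $\alpha^*\ell$ bits. At the query of an ancestor with parameters $\alpha,\gamma$, it holds the callers' $\alpha\ell$ bits, at most $(\gamma^*-\gamma)\ell$ bits guessed during the run, and two arguments. So each query of the run needs at most $K^{\max(\alpha^*,\gamma^*)+3}$ states.

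Take a call $\textsc{Eval}(v,\alpha,\gamma)$ of height $j$, and sum $K^{\max(\alpha^*,\gamma^*)-\min(\alpha,\gamma)}$ over the leaf calls inside it. The sum depends only on $j$ and $\theta=|\alpha-\gamma|$, and we denote it by $Z_j(\theta)$. Then $Z_1(\theta)=K^\theta$, and
\begin{align*}
Z_{j+1}(0)&=\sqrt K\,Z_j(0)+2Z_j(\tfrac12),\\
Z_{j+1}(\tfrac12)&=\sqrt K\,Z_j(\tfrac12)+Z_j(1),\\
Z_{j+1}(1)&=K\,Z_j(0)+Z_j(1).
\end{align*}
Put $\mu=\frac43\sqrt K$. Since $\sqrt K\ge18$, induction gives $Z_j(0)\le\mu^j$, $Z_j(\frac12)\le\mu^j\sqrt K/6$ and $Z_j(1)\le\mu^j\sqrt K$. So there are at most $hK^3\mu^h$ query states.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The start state queries a leaf and, whatever the answer, may enter any of three branches.
\begin{enumerate}
\item[(a)] Run the program of Lemma~\ref{lem:half}, which has no edges for answers $\ge K$. Remember the arguments of the root, and repeat the root query as the last step, again requiring the answer $1$.
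\item[(b)] Guess a non-root node $v$ and query it, at guessed arguments below $K$ if it is internal. Continue only if the answer is at least $K$. Then run the program of Lemma~\ref{lem:cat}, aborting if it queries $v$ at other arguments.
\item[(c)] Query $f_1(y,z)$ for all $y,z<K$, continuing only on the answer $0$. Then jump to any query state of (a).
\end{enumerate}
Branch (a) accepts exactly the yes-instances whose node values are all below $K$. Branch (b) accepts exactly the other yes-instances, as one sees by choosing $v$ to be a lowest node of value at least $K$. Both branches are thrifty. Branch (c) never accepts, because it conflicts with the last query of (a). Its only purpose is to meet the condition on $F_s$.

Now restrict to instances with all values below $K$. Only the first queries of (b) remain reachable. Every $A_s$ is empty or a subcube, by Lemma~\ref{lem:half}. An instance with $f_1\equiv0$ can have any value vector, and it reaches every remaining query state. So $F_s=[K]^N$ for these states, and the same holds for the sink. The program is therefore bitwise independent.

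Since $16K/9<0.9k$ and $h=\ell^2$, branch (a) has at most $2^{O(\ell)}\,0.9^{h/2}k^{h/2}=o(k^{h/2})$ states. Branches (b) and (c) have $2^{O(\ell^2\log\ell)}$ states, whereas $k^{h/2}\ge2^{\ell^3/2}$.
\end{proof}

\section{Conclusion}

The lower bound for bitwise independent programs follows from Lemma~\ref{lem:rules} and an induction on reach. It needs no pebbling theorem and no assumption on the sets $F_s$.

Some restriction beyond thriftiness is necessary. For fixed $h$, Lemma~\ref{lem:cat} gives NTBPs of size $k^{O(1)}$ with an exponent independent of $h$. So for large $h$ they beat fractional pebbling, which answers the question raised in~\cite{CMWBS} and at the end of~\cite{KS}. We do not know whether NTBPs of size polynomial in $2^hk$ exist.

\end{document}
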